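# Convergent Resonance Expansions of the Classical Response of a Chaotic System in All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical response of a free particle on a compact surface of constant negative curvature. Malinin and Chernyak calculated its first two response functions and concluded that the expansion of the second one in Ruelle–Pollicott resonances is only asymptotic. We prove that this expansion converges for all positive delays, find its coefficients in closed form, and extend it to every order. For any real-analytic dipole, the expansions converge absolutely beyond a delay that does not depend on the order. If the dipole is a finite sum of Laplace eigenfunctions, $\ln(2+\sqrt3)$ Lyapunov times suffice, and a natural grouping of the terms converges at all positive delays. Without the grouping, absolute convergence fails at short delays already in third order.

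## I. Introduction

Multidimensional spectroscopy measures response functions of several time delays. These are usually interpreted through a sum over states, with one frequency for each delay and one matrix element for each pulse. Quantum mechanics supplies such a formula directly, but the classical case is harder. In integrable systems nonlinear response functions can grow with time [3], whereas simulations of a chaotic system showed no such growth [4].

Malinin and Chernyak [1] gave a qualitative explanation of the decay in hyperbolic systems. They also calculated the linear and second-order response of a free particle on a compact hyperbolic surface and expanded both in Ruelle–Pollicott (RP) resonances. Their second-order coefficients were defined by regularized sums over angular harmonics, and they concluded that the resulting series is asymptotic but not convergent. A companion paper [2] asked for the classical counterpart of the quantum sum over states and reached the same series in the limit of vanishing noise.

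The theory of a single time interval is well developed. The two-point correlations and resonant states of this model are known [5–7]. Faure [8] has recently diagonalized its evolution operator, up to explicit Jordan blocks, in Hilbert spaces built one representation at a time. This gives convergent resonance series for one propagation. For general contact Anosov flows, anisotropic spaces give exponential mixing, smooth dependence on parameters, and resonance expansions in a strip with a remainder [9,10].

A nonlinear response function requires more. Each intermediate pulse acts on a singular resonant state and couples it to infinitely many representations, and the outcome must be expanded again. To our knowledge, convergence of this repeated expansion has not been established in any nonlinear order.

Here we show that (i) the resonance expansions of all orders converge absolutely beyond one common delay, (ii) for the dipoles used in Ref. [1] they can be summed at all positive delays and are explicit in second order, and (iii) a positive threshold for absolute convergence is unavoidable in third order.

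Several ingredients are borrowed. The differential equation that we iterate is Ratner's [5]; see also Ref. [11]. Our norms are analytic variants of the anisotropic norms of Ref. [9]. The ladder structure of resonant states is that of Refs. [7]. The lowest matrix elements are Patterson–Sullivan distributions, whose relation to eigenfunction integrals through gamma factors is known [12]. The new steps are a convergence estimate that survives repeated pulses, control of the matrix elements between all rungs of two ladders, and the divergence result.

Section II sets up the response functions and states the theorem. Section III explains the mechanism. Section IV decomposes the evolution operator, and Section V calculates the response. Two technical proofs are in the Appendices.

## II. Classical response in Liouville space

### A. Response functions

Let $M^2=\Gamma\backslash\mathbb H$ be a closed, connected, oriented surface of curvature $-1$. A state of a particle of unit mass consists of its momentum modulus $\zeta$ and a point of $M^3=\Gamma\backslash PSL_2(\mathbb R)$. We write $\langle G,F\rangle=\int_{M^3}GF$, without complex conjugation and with total volume one.

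As in Ref. [1], $\sigma_1$ generates the geodesic flow, $\sigma_z$ rotates the momentum, and $\sigma_2=[\sigma_1,\sigma_z]$. All three fields preserve volume. Put
$$X=\sigma_1,\qquad U=\sigma_2+\sigma_z,\qquad V=\sigma_2-\sigma_z,\qquad T_t=e^{-tX}.$$
Then
$$[X,U]=U,\quad [X,V]=-V,\quad [U,V]=2X,\quad T_tU=e^{-t}UT_t,\quad VT_t=e^{-t}T_tV, \tag{1}$$
and by induction
$$VU^k=U^kV-kU^{k-1}(2X+k-1),\qquad V^kU=UV^k-k(2X+k-1)V^{k-1}. \tag{2}$$

The dipole $f$ is a function of position with zero mean. The response of order $n$ is
$$S^{(n)}(\mathbf t)=\int_0^\infty\!\zeta\,d\zeta\,\langle f,T_{\zeta t_n}\mathcal F\cdots T_{\zeta t_1}\mathcal F\rho_0\rangle,\qquad \mathcal F=\{f,\cdot\}=-(Xf)\partial_\zeta+\zeta^{-1}(\sigma_2f)\sigma_z . \tag{3}$$
Here $(Xf)$ denotes multiplication by the function $Xf$. Following Ref. [1], we use the cumulative microcanonical distribution, equal to $1$ for $\zeta<1$ and to $0$ otherwise. Any other $\rho_0(\zeta)$ gives the superposition $-\int d\zeta\,\rho_0'(\zeta)\zeta^{2-n}S^{(n)}(\zeta\mathbf t)$.

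We have $\mathcal F\rho_0=\delta(\zeta-1)Xf$. Integrate each remaining $\partial_\zeta$ by parts, starting from the left. To the left of the pulse between $t_j$ and $t_{j+1}$ there stands $\zeta^{j+2-n}$ times a function of $\zeta t_{j+1},\dots,\zeta t_n$. Hence
$$S^{(n)}=\sum_{I\subset\{1,\dots,n-1\}}\ \prod_{j\in I}\Big(j+2-n+\sum_{i>j}t_i\partial_{t_i}\Big)\,\langle f,T_{t_n}Q_{n-1}\cdots Q_1T_{t_1}Xf\rangle , \tag{4}$$
where $Q_j=(Xf)$ for $j\in I$ and $Q_j=(\sigma_2f)\sigma_z$ otherwise. We call the pairings in Eq. (4) *chains*.

### B. Resonances and statement of the result

The Casimir operator
$$\Omega=X^2-X+UV=X^2+X+VU=X^2+\sigma_2^2-\sigma_z^2$$
commutes with $X,U,V$ and equals $\nabla^2$ on functions of position. The space $L^2(M^3)$ is the orthogonal sum of the constants and of invariant subspaces on which $\Omega=-\lambda$ [7,8]. The label $\lambda$ runs over the positive eigenvalues of $-\nabla^2$ and the discrete-series values $m(1-m)$, $m=1,2,\dots$.

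We denote the corresponding projections by $P_\lambda$ and give the constants the separate label $*$. Weyl's law implies $\sum_\lambda(1+\lambda^2)^{-1}<\infty$.

The *exponents* of $\lambda>0$ are both roots $z$ of $z(1-z)=\lambda$. The only exponent of $\lambda=m(1-m)$ is $z=m$. The RP resonances are $w=z+k$ with $k=0,1,\dots$, together with $w=0$ for the constants.

If $\varphi$ is a Laplace eigenfunction with exponent $z$ and $\phi$ is a function of position, the mean value property gives
$$\langle\phi,T_t\varphi\rangle=\langle\phi,\varphi\rangle\;{}_2F_1\big(z,1-z;1;-\sinh^2\tfrac t2\big). \tag{5}$$

We say that a function $\phi$ on $M^3$ *has radii* $(a,b)$ if
$$\sum_{i,j\ge0}\frac{a^ib^j}{i!\,j!}\,\|U^jV^iW\phi\|_\infty<\infty \tag{6}$$
for every monomial $W$ in $X,U,V$. Every real-analytic function has some positive radii (Section IV A).

**Theorem.** *Let $f$ be real analytic with radii $(a,b)$. In each order $n$ there is an expansion*
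$$S^{(n)}(\mathbf t)=\sum_{w_1,\dots,w_n}\ \sum_{|\mathbf p|<2n}s_{\mathbf w,\mathbf p}\;\mathbf t^{\mathbf p}\,e^{-w_1t_1-\dots-w_nt_n} \tag{7}$$
*over RP resonances $w_j$ and multi-indices $\mathbf p$, with the following properties.*

*(i) It converges absolutely to $S^{(n)}$ whenever $\cosh t_j>1+1/(2ab)$ for all $j$. If $f$ is a finite sum of Laplace eigenfunctions, $\cosh t_j>2$ suffices.*

*(ii) Let $f$ be such a finite sum and let all $t_j>0$. The terms belonging to fixed labels $(\lambda_1,\dots,\lambda_n)$ converge absolutely, and their sums form a series that converges absolutely to $S^{(n)}$. For $n=2$, the whole series (7) converges absolutely for all positive delays.*

*(iii) Let $f$ be one real eigenfunction with eigenvalue above $1/4$. For every $t_2>0$, the series (7) for $S^{(3)}$ is not absolutely convergent when $t_1,t_3>0$ are small enough.*

The second-order coefficients are given explicitly by Eqs. (22), (23), (26) and (27).

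## III. Qualitative picture of convergence

During a delay $t$, the derivatives of a distribution along $V$ shrink by $e^{-t}$, so its radius of analyticity along $V$ grows by $e^t$. An observable propagated backward gains in the same way along $U$. A pulse differentiates once and multiplies by analytic functions, which only resets these radii to values fixed by the dipole. The loss does not accumulate, and so one threshold can serve in all orders.

The resonance $z+k$ pairs $k$ derivatives of the distribution along $V$ with $k$ derivatives of the observable along $U$. This costs a factor $k!^2$, which is compensated by a denominator $k!\,(2z)_k$. Here $(c)_k=c(c+1)\cdots(c+k-1)$. What remains is a geometric series. Angular harmonics mix $U$ and $V$ and thereby conceal this cancellation. The next section turns this picture into a proof.

## IV. Geometry and dynamics on the surface

### A. Analytic observables

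We represent the fields by left-invariant matrices, so that
$$e^{yU}=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad e^{xV}=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$
The numbers $U^jV^i\phi(g)/(i!j!)$ are the Taylor coefficients of $\phi(ge^{yU}e^{xV})$. By compactness, a real-analytic $\phi$ and all its derivatives extend to one complex neighborhood of $M^3$. Cauchy's inequalities then give Eq. (6) for small $a,b$.

A Laplace eigenfunction on $\mathbb H$, regarded as a function of $(v,\bar v)$, extends holomorphically to the product of the upper and lower half-planes [13]. The matrix $e^{yU}e^{xV}$ sends $\pm i$ to $y\pm i/(1\pm ix)$. For $|x|<1$ we have $\mathrm{Re}\,(1\pm ix)^{-1}\ge(1+|x|)^{-1}$, so both points stay in their half-planes if $|y|<1/(1+|x|)$.

Eigenfunctions therefore have all radii with $a<1$ and $b<1/(1+a)$. In particular, $ab$ can be arbitrarily close to $1/2$.

### B. Spaces of distributions

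Fix $t_0>0$ with $\cosh t_0>1+1/(2ab)$, and choose $b_0<b$ so that this still holds with $b_0$ in place of $b$. Put
$$\|G\|_\beta=\sum_j\frac{\beta^j}{j!}\|U^jG\|_{L^2}. \tag{8}$$
Equation (1) and the inequality $\binom{j+k}{k}\beta'^j(\beta-\beta')^k\le\beta^{j+k}$ give
$$\|T_{-t}G\|_\beta=\|G\|_{\beta e^{-t}},\qquad \|U^kG\|_{\beta'}\le\frac{k!}{(\beta-\beta')^k}\|G\|_\beta\quad(\beta'<\beta). \tag{9}$$

Let $\mathcal D$ consist of the smooth $G$ with $\|WG\|_b<\infty$ for all monomials $W$. It contains the functions with radii $(a,b)$ and is preserved by multiplication by them. It is also preserved by $X,U,V$, by $P_\lambda$, and by $T_{-t}$ for $t\ge0$. The last two operations do not increase the norms (8). Taylor's formula shows that $T_{-t}G$ is smooth in $t\ge0$ in these norms.

By transposition, all these operations act on linear functionals $F$ on $\mathcal D$. Define
$$|F|_\beta=\sup_{G\in\mathcal D,\ \|G\|_\beta\le1}|\langle G,F\rangle|,\qquad \|F\|_{\alpha,\beta}=\sum_i\frac{\alpha^i}{i!}|V^iF|_\beta . \tag{10}$$
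Let $\mathcal B$ be the space of functionals for which the seminorms $\|X^NF\|_{\alpha,\beta}$ are finite for all $N\ge0$, $0<\alpha<a$ and $b_0<\beta\le b$. It contains the functions with radii $(a,b)$.

The following operators are continuous on $\mathcal B$.

- The field $X$ is continuous by definition, and $V$ costs an arbitrarily small increase of $\alpha$.
- The field $U$ is continuous by Eq. (2) and the bound $|UF|_\beta\le(\beta-\beta')^{-1}|F|_{\beta'}$, which follows from Eq. (9).
- Multiplication by a function $\phi$ with radii $(a,b)$ is continuous, because the Leibniz rule gives
$$\|\phi F\|_{\alpha,\beta}\le\|F\|_{\alpha,\beta}\sum_{i,j}\frac{\alpha^i\beta^j}{i!j!}\|U^jV^i\phi\|_\infty .$$

In each case the powers $X^N$ are first moved through the operator by Eq. (1) or the Leibniz rule. Thus every $Q_j$ in Eq. (4) is continuous on $\mathcal B$.

### C. Decomposition of the evolution operator

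Fix $\lambda\ne*$, $G\in\mathcal D$ and $F\in\mathcal B$, and put $g_k(t)=\langle U^kG,T_tP_\lambda V^kF\rangle$. Since $(X^2-X+\lambda)P_\lambda=-UVP_\lambda$, Eq. (1) gives
$$g_k''+g_k'+\lambda g_k=e^{-t}g_{k+1}. \tag{11}$$

Each $g_k$ tends to zero. Indeed, by the Hahn–Banach theorem, a functional with finite $|\cdot|_\beta$ has the form $G\mapsto\sum_j(\beta^j/j!)\langle U^jG,F_j\rangle$ with $F_j$ bounded in $L^2$. When it is applied to $T_{-t}P_\lambda U^kG$, the terms with $j\ge1$ acquire factors $e^{-jt}$. The term $j=0$ tends to zero because the geodesic flow is mixing.

Let $\mathcal S_\lambda$ be the space of decaying solutions of $h''+h'+\lambda h=0$. It is spanned by $e^{-zt}$ for the exponents $z$, together with $te^{-t/2}$ if $\lambda=1/4$. We norm it by the sum of the moduli of the coefficients and write $Z=-d/dt$ on it. Put $\nu=0$ for $\lambda>0$ and $\nu=m-\frac12$ for $\lambda=m(1-m)$. Appendix A proves the following statement.

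**Lemma.** *Let functions $g_k$ on $[0,\infty)$ satisfy Eq. (11), tend to zero, and obey $|g_k|\le M_k=O(k!^2\varrho^k)$ with $\varrho<1$. There are unique $h_k\in\mathcal S_\lambda$ with $g_k-h_k=O(e^{-(\nu+1)t})$, and*
$$g_0(t)=\sum_{k\ge0}e^{-kt}\gamma_k(t),\qquad \gamma_k=\frac{1}{k!\,(2Z)_k}h_k . \tag{12}$$
*Moreover, $\|\gamma_k\|\le B_k$, where $B_k$ depends only on $\lambda$ and the numbers $M_l$, and*
$$\sum_kB_k\le C\sum_l(1+l)^5\frac{M_l}{l!^2} \tag{13}$$
*with $C$ independent of $\lambda$.*

Put $\xi=e^{-t_0}$ and $\theta=\xi/[\alpha\beta(1-\xi)]$. The inequality $\theta+\xi<1$ is equivalent to $\cosh t_0>1+1/(2\alpha\beta)$. It holds for $\alpha$ close to $a$, and it is enough to treat such $\alpha$.

Replace $F$ by $V^iF$ and consider the shifted functions $\xi^kg_k(t_0+t)$, which again satisfy Eq. (11). By Eqs. (9) and (10), they are bounded by
$$M_k=k!\,(k+i)!\,\alpha^{-i}\theta^k\,\|G\|_\beta\|F\|_{\alpha,\beta}.$$
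The Lemma applies. After undoing the shift, it gives Eq. (12) for $t\ge t_0$.

For $i=0$, write $h[G,F]$ for the function $h_0$. By uniqueness, $h_k=h[U^kG,V^kF]$. Define an operator $\Pi_\lambda$ by $\langle G,\Pi_\lambda F\rangle=h[G,F](0)$.

Replacing $F$ by $UF$, or $G$ by $VG$, produces a factor $e^{-t}$ by Eq. (1), so the corresponding $h$ vanishes. Replacing $F$ by $XF$, or $G$ by $-XG$, turns $g_0$ into $-g_0'$. Integration from $t$ to infinity then shows that $h$ turns into $Zh$. Consequently
$$V\Pi_\lambda=0,\qquad\Pi_\lambda U=0,\qquad X\Pi_\lambda=\Pi_\lambda X . \tag{14}$$

On the range of $\Pi_\lambda$ we also write $Z$ for $X$. There it satisfies $Z^2-Z+\lambda=0$, and $Z=m$ in the discrete series. For $u$ in this range, $P_\lambda u=u$ and $\langle G,T_tu\rangle\in\mathcal S_\lambda$. Hence $\Pi_\lambda^2=\Pi_\lambda$. For the constants we set $\Pi_*=P_*$ and $Z=0$, and allow only $k=0$.

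The series $\sum_\lambda P_\lambda G$ converges to $G$ in the norms (8) by dominated convergence. Therefore Eq. (12) gives, for $t\ge t_0$ and after pairing with any $G\in\mathcal D$,
$$T_tF=\sum_{\lambda}\sum_kE_{\lambda k}(t)F,\qquad E_{\lambda k}(t)=\frac{U^k}{k!}R_k(t)\Pi_\lambda\frac{(-V)^k}{k!},\qquad R_k(t)=\frac{k!\,e^{-(Z+k)t}}{(2Z)_k}. \tag{15}$$

We now show that this series converges in $\mathcal B$ itself. Equations (2) and (14) give $V^iE_{\lambda k}(t)=e^{-it}E_{\lambda,k-i}(t)V^i$, which is zero for $i>k$. The bound (13), applied for each $i$, yields
$$\sum_k\|E_{\lambda k}(t_0)F\|_{\alpha,\beta}\le C\|F\|_{\alpha,\beta}\sum_{l,i}(1+l)^5\binom{l+i}{i}\theta^l\xi^i\le C'\|F\|_{\alpha,\beta}. \tag{16}$$
The double sum is finite because $\theta+\xi<1$, and $C'$ is independent of $\lambda$. By the choice of norm on $\mathcal S_\lambda$, the bound persists when each $E_{\lambda k}(t)$ is split into its terms $e^{-wt}$ and $te^{-wt}$. Powers of $X$ commute with these terms, so the other seminorms are controlled too. In particular, $\Pi_\lambda$ is continuous on $\mathcal B$.

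To sum over $\lambda$, we use
$$E_{\lambda k}F=(1+\lambda^2)^{-N}E_{\lambda k}(1+\Omega^2)^NF$$
and the continuity of $\Omega$. Powers of $|\mathrm{Im}\,w|$ can be absorbed by increasing $N$, and powers of $\mathrm{Re}\,w$ by taking $t>t_0$.

We have proved the following. For $t>t_0$ and any seminorm of $\mathcal B$, the seminorms of the terms in Eq. (15) have a finite sum, even with a polynomial weight in $w$. This sum is bounded by a continuous seminorm of $F$, locally uniformly in $t$. The tails therefore tend to zero in $\mathcal B$.

## V. Calculation of response functions

### A. All orders at long delays

Suppose that every $t_j$ satisfies the condition in part (i), and choose an admissible $t_0<\min_jt_j$. Insert Eq. (15) for each propagator in a chain. This is legitimate because the $Q_j$ are continuous on $\mathcal B$.

The sum of moduli over $w_n$ is bounded by a seminorm of the state entering the last interval. The sum of these seminorms over $w_{n-1}$ is bounded by a seminorm of the preceding state, and so on. After $n$ steps we reach a finite seminorm of $Xf$. The polynomial weights justify the termwise differentiations in Eq. (4).

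With the radii found in Section IV A, this proves part (i). The same proof covers multi-time correlations of arbitrary real-analytic functions on $M^3$.

### B. Matrix elements

For two labels $\lambda',\lambda$, introduce the formal power series
$$\Psi[Q](x,y)=\Pi_{\lambda'}e^{-xV}Qe^{yU}\Pi_\lambda=\sum_{k,l}\Psi_{kl}[Q]\,x^ky^l .$$
The term of a chain with given $\lambda_j$ and $k_j$ is
$$\big\langle1,\ \Psi_{0k_n}[f]\,R_{k_n}(t_n)\,\Psi_{k_nk_{n-1}}[Q_{n-1}]\cdots R_{k_1}(t_1)\,\Psi_{k_10}[(Xf)]\,1\big\rangle, \tag{17}$$
where the two outermost labels are $*$. This is the classical sum over states.

Let $Z'$ and $Z$ denote multiplication of $\Psi$ by $X$ from the left and from the right. They commute, and we put $\omega=Z'-Z$. For a field $Y$ and a function $\phi$, the operator $(Y\phi)$ is the commutator $[Y,\phi]$. Equations (2) and (14) therefore give
$$\begin{aligned}
\Psi[(X\phi)]&=(\omega+x\partial_x-y\partial_y)\Psi[\phi],\\
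\Psi[(U\phi)]&=(x^2\partial_x+2Z'x-\partial_y)\Psi[\phi],\\
\Psi[(V\phi)]&=(y^2\partial_y+2Zy-\partial_x)\Psi[\phi],\\
\Psi[\phi\,\sigma_z]&=\tfrac12\big((1+y^2)\partial_y+2Zy\big)\Psi[\phi].
\end{aligned} \tag{18}$$

Let $\varphi$ be a Laplace eigenfunction with eigenvalue $\mu=\tau(1-\tau)$. Since $U\varphi=V\varphi$,
$$\big[(1+x^2)\partial_x-(1+y^2)\partial_y+2Z'x-2Zy\big]\Psi[\varphi]=0 . \tag{19}$$
This equation determines the series from $p(x)=\Psi[\varphi](x,0)$. Substitution verifies the solution
$$\Psi[\varphi](x,y)=(1-xy)^{-2Z'}(1+y^2)^{\omega}\,p\Big(\frac{x+y}{1-xy}\Big). \tag{20}$$
The eigenvalue equation reads $(X^2+X+V^2)\varphi=-\mu\varphi$. At $y=0$, Eq. (18) turns it into
$$(1+x^2)p''+2(\omega+1)xp'+(\omega+\tau)(\omega+1-\tau)p=0 . \tag{21}$$

Thus every $\Psi_{kl}$ is obtained from $p(0)$ and $p'(0)$ by polynomials in $Z,Z'$. All these coefficients lie in a space of dimension at most eight. By Eq. (21), $p$ is holomorphic off the rays $\pm i[1,\infty)$.

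Write $x=\tan\vartheta_1$ and $y=\tan\vartheta_2$. The conditions $|x|,|y|<1$ correspond to $|\mathrm{Re}\,\vartheta_{1,2}|<\pi/4$. The argument of $p$ in Eq. (20) is then $\tan(\vartheta_1+\vartheta_2)$, which avoids the two rays. Hence $\Psi[\varphi]$ is holomorphic in the whole unit bidisc.

### C. Summation at all positive delays

Let $f$ be a finite sum of eigenfunctions, and fix $\lambda_1,\dots,\lambda_n$. By Eq. (18), every generating function in Eq. (17) is holomorphic in the unit bidisc, with values in a finite-dimensional space. Its coefficients are $O(e^{\epsilon(k+l)})$ for every $\epsilon>0$. Since $k!/(2Z)_k=O(1+k)$, the term (17) is
$$O\Big(\prod_j(1+k_j)e^{-(t_j-2\epsilon)k_j}\Big).$$
The sum over the $k_j$ and its time derivatives therefore converge absolutely for $t_j>0$, and the sum is real analytic there.

At long delays this sum equals the chain with $P_{\lambda_j}$ inserted in the $j$th interval. That projected chain is also real analytic. To see this, note that a time derivative of order $N$ inserts $N$ factors $X$. When commuted to the right, each factor falls on an analytic function or interchanges $\sigma_z$ and $\sigma_2$. The operators $T_t$ and $P_\lambda$ are bounded on Sobolev spaces, so the derivative is at most $C^{N+1}N!$, locally uniformly in $\mathbf t$. The two analytic functions thus agree for all $t_j>0$.

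Finally, inserting $1+\Omega^2$ as before gives
$$\sum_\lambda\|P_\lambda F\|_{H^N}\le C\|F\|_{H^{N+4}}.$$
The projected chains and their time derivatives therefore sum absolutely to the full ones. For $n=2$, both labels must be eigenvalues present in $f$, so this outer sum is finite. This proves part (ii).

### D. Second-order response

By trilinearity it suffices to take three eigenfunctions: $\varphi''$ for the first pulse, $\varphi$ for the second, and $\varphi'$ for the observable. Let their eigenvalues be $\mu''$, $\mu=\tau(1-\tau)$ and $\mu'$. For the explicit formulas we assume $\mu',\mu''\ne1/4$. We write $\Pi^z$ for the part of $\Pi_\lambda$ on which $Z=z$.

We first calculate $C_3(t_1,t_2)=\langle\varphi',T_{t_2}\varphi T_{t_1}\varphi''\rangle$. When the right label is $*$, $\Psi$ does not depend on $y$, and Eq. (19) gives
$$\Pi^ze^{-xV}\varphi''=(1+x^2)^{-z}\Pi^z\varphi''.$$
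The left end is analogous. Only even rungs survive, and together with $R_{2l}$ each end contributes the factor
$$e_l(z)=(-1)^l\frac{(1/2)_l}{(z+1/2)_l}.$$

The coefficients $\Psi_{2k,2l}$ involve only the even solution of Eq. (21). With $A_+=\frac12(z'-z+\tau)$ and $A_-=\frac12(z'-z+1-\tau)$, define
$$\psi^{z'z}(x,y)=\sum_{k,l}\psi^{z'z}_{kl}x^ky^l=\frac{(1+y^2)^{z'-z}}{(1-xy)^{2z'}}\;{}_2F_1\Big(A_+,A_-;\tfrac12;-\Big(\frac{x+y}{1-xy}\Big)^2\Big). \tag{22}$$
Then
$$C_3=\sum_{z,z'}\mathcal A_{z'z}\sum_{k,l\ge0}e_k(z')\,e_l(z)\,\psi^{z'z}_{2k,2l}\;e^{-(z+2l)t_1-(z'+2k)t_2}. \tag{23}$$
Here $z$ and $z'$ run over the exponents of $\mu''$ and $\mu'$, and $\mathcal A_{z'z}=\langle\varphi',\Pi^{z'}\varphi\Pi^z\varphi''\rangle$.

To find these four amplitudes, take any $u$ in the range of $\Pi^z$. The same expansion with $l=0$ gives, for large $t$,
$$g(t):=\langle\varphi',T_t\varphi u\rangle=\sum_{z'}\langle\varphi',\Pi^{z'}\varphi u\rangle\,e^{-z't}\,{}_2F_1\big(A_+,A_-;z'+\tfrac12;e^{-2t}\big). \tag{24}$$
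The holomorphic extension in Section IV A gives $\|X^N\varphi'\|_b\le C^{N+1}N!$. Hence $g(t)=\langle\varphi T_{-t}\varphi',u\rangle$ is real analytic on $[0,\infty)$, including at $t=0$.

After a factor $e^{-z't}$ is removed, the two terms in Eq. (24) are the two Frobenius solutions of one hypergeometric equation in $e^{-2t}$. Its local exponents at $t=0$ are $0$ and the noninteger $z$. Analyticity therefore forces
$$g(t)=g(0)\,e^{-z't}\,{}_2F_1(A_+,A_-;1-z;1-e^{-2t}).$$
Gauss's connection formula now yields
$$\langle\varphi',\Pi^{z'}\varphi u\rangle=\kappa(z',z)\langle\varphi'\varphi,u\rangle,\qquad \kappa(z',z)=\frac{\Gamma(1-z)\,\Gamma(\frac12-z')}{\Gamma\big(\frac{2-\tau-z-z'}2\big)\Gamma\big(\frac{1+\tau-z-z'}2\big)}. \tag{25}$$
By Eq. (5), $\langle\varphi'\varphi,\Pi^z\varphi''\rangle=c_z\langle\varphi'\varphi,\varphi''\rangle$, where $c_z=\Gamma(\frac12-z)/[\sqrt\pi\,\Gamma(1-z)]$. Thus
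$$\mathcal A_{z'z}=\frac{\Gamma(\frac12-z)\,\Gamma(\frac12-z')}{\sqrt\pi\,\Gamma\big(\frac{2-\tau-z-z'}2\big)\Gamma\big(\frac{1+\tau-z-z'}2\big)}\,\langle\varphi'\varphi,\varphi''\rangle . \tag{26}$$

It remains to express the response through $C_3$. Put $\Phi=T_{t_1}\varphi''$ and $\partial_j=\partial/\partial t_j$. Inserting $(X\varphi)$ in place of $\varphi$ applies $\partial_1-\partial_2$ to $C_3$. Equation (1) gives $\sigma_z\Phi=\tanh t_1\,\sigma_2\Phi$. The term containing $\sigma_2\Phi$ is found by pairing $T_{-t_2}\varphi'$ with
$$\Omega(\varphi\Phi)=-(\mu+\mu'')\varphi\Phi+2(X\varphi)X\Phi+2(\sigma_2\varphi)\sigma_2\Phi .$$
Equation (4) then becomes
$$S^{(2)}=-\partial_1\Big\{(1+t_2\partial_2)(\partial_1-\partial_2)+\tanh t_1\Big[\frac{\mu+\mu''-\mu'}2+\partial_1(\partial_1-\partial_2)\Big]\Big\}C_3 . \tag{27}$$

Each resonance coefficient is now a finite explicit expression times a triple product of eigenfunctions. Asymptotic coefficients are unique, so this is the series of Ref. [1], up to the normalization of $\rho_0$. It converges for all $t_1,t_2>0$.

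### E. Third-order response

Third order is the first in which an interval lies between two nonlinear interactions. That interval can carry infinitely many representations, and their contributions need not be absolutely summable at short delays. Appendix B proves this, which is part (iii).

The middle interval can also carry the resonance $w=0$. Since $f$ and $Xf$ have zero mean, $w_1$ and $w_n$ never vanish. In the region of part (i), every order therefore decays exponentially in its first and last delays. It need not decay in the others.

Let $K(t)=\langle f,T_tf\rangle$. When $T_{t_2}$ is replaced by $P_*$ in Eq. (4), only $I=\{1,2\}$ and $I=\{2\}$ contribute. Using $\sigma_z\sigma_2f=Xf$, their chains equal $K''(t_1)K'(t_3)$ and $-K''(t_1)K'(t_3)$, respectively. For $t_1,t_3$ beyond the threshold we obtain
$$\lim_{t_2\to\infty}S^{(3)}=K''(t_1)\big[(t_3\partial_3)^2-1\big]K'(t_3). \tag{28}$$
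For $f\ne0$ this analytic function is not identically zero, since its coefficient of $t_3^3$ at $t_1=0$ is $-\frac43\|Xf\|_{L^2}^2\|X^2f\|_{L^2}^2$. Physically, the first two pulses change the energy distribution, and mixing within energy shells cannot undo that change.

## VI. Conclusion

For free motion on a compact hyperbolic surface with an analytic dipole, the classical response of every order is a convergent sum over RP resonances. No noise or regularization is needed. The second-order expansion of Ref. [1] converges at all positive delays and has closed-form coefficients. Higher orders converge absolutely beyond a common threshold. For finite sums of eigenfunctions they can be summed at every positive delay, one sequence of labels $\lambda_j$ at a time.

For these dipoles, the smallest threshold that serves all orders is positive and at most $\ln(2+\sqrt3)\approx1.32$. We have not determined its exact value. The proof uses constant curvature, and it does not address the sum over the order $n$ at finite field strength.

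## Appendix A: Proof of the Lemma

**Decay.** Let $N_k(\varsigma)=\sup_{t\ge0}e^{\varsigma t}|g_k(t)|$ and $N_k=N_k(\nu)$. For $\lambda>0$ we have $N_k\le M_k$.

For $\lambda=m(1-m)$, the operator in Eq. (11) factors as $(\partial_t+1-m)(\partial_t+m)$. Since $g_k\to0$, the homogeneous solution $e^{(m-1)t}$ is absent, and
$$(\partial_t+m)g_k=-\int_t^\infty e^{(m-1)(t-s)}e^{-s}g_{k+1}(s)\,ds .$$
Integrating once more gives, for $\varsigma=\frac12,\frac32,\dots,m-\frac12$,
$$N_k(\varsigma)\le M_k+\frac{N_{k+1}(\varsigma-1)}{(m-\varsigma)(m-1+\varsigma)}.$$
Since $N_k(-\frac12)\le M_k$, iteration yields
$$N_k\le\sum_{j=0}^m\frac{M_{k+j}}{(\frac12)_j\,(2m-\frac12-j)_j}. \tag{A1}$$

**Expansion.** Let $z_*$ be the largest real part of an exponent, and put $\delta=\nu+1-z_*$. The number $\delta$ is bounded below by a positive constant independent of $\lambda$, because the Laplacian has a spectral gap. Define
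$$(\mathcal Vg)(t)=\int_0^\infty\frac{e^{zs}-e^{(1-z)s}}{2z-1}\,e^{-(t+s)}g(t+s)\,ds,$$
taking the limit if $z=\frac12$. Then $(\partial_t^2+\partial_t+\lambda)\mathcal Vg=e^{-t}g$. The fraction in the integrand has modulus at most $se^{z_*s}$. Therefore
$$|g|\le e^{-(\nu+j)t}\quad\Longrightarrow\quad|\mathcal Vg|\le\frac{e^{-(\nu+j+1)t}}{(\delta+j)^2}. \tag{A2}$$

The function $h_k=g_k-\mathcal Vg_{k+1}$ is a decaying homogeneous solution, so it lies in $\mathcal S_\lambda$. It is unique, since no nonzero homogeneous solution is $O(e^{-(\nu+1)t})$. The same uniqueness gives, for $h\in\mathcal S_\lambda$ and $j\ge1$,
$$\mathcal V\big(e^{-(j-1)t}h\big)=e^{-jt}\frac1{j(2Z+j-1)}h .$$
Iterating $g_k=h_k+\mathcal Vg_{k+1}$, we find
$$g_0=\sum_{k<J}e^{-kt}\gamma_k+\mathcal V^Jg_J .$$
By Eq. (A2), the remainder is at most $N_J/[(\delta)_J]^2$. For fixed $\lambda$ we have $N_J=O(J!^2\varrho'^J)$ with any $\varrho'\in(\varrho,1)$, while $(\delta)_J\ge\delta\,(J-1)!$. The remainder tends to zero, which proves Eq. (12).

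**Uniform bound.** On $\mathcal S_\lambda$ we have $\|h\|\le C\sup_{[0,1]}|h|$ uniformly in $\lambda$. This is immediate for the discrete series. For $\lambda=\frac14+r^2$ with $r\ge2$, integrate $he^{(1/2\pm ir)t}$ over $[0,1]$; the cross term carries a factor of modulus at most $1/r$. Only finitely many $\lambda$ remain. Hence
$$\|h_k\|\le C(M_k+N_{k+1}).$$

For $\lambda>0$ we have $\|(2Z)_k^{-1}\|\le C(1+k)/k!$, including at $\lambda=\frac14$. This gives Eq. (13).

For $\lambda=m(1-m)$ we insert Eq. (A1). The terms containing $M_k$ and $M_{k+1}$ are handled by $(2m)_k\ge k!$. For $1\le j\le m$, the denominator of $M_{k+j+1}$ is
$$k!\,(\tfrac12)_j\,(2m-\tfrac12-j)_j\,(2m)_k\ \ge\ k!\,(\tfrac12)_j\,(j-\tfrac12)_{j+k}\ \ge\ \tfrac14\,k!\,(2j+k-2)!\ \ge\ \tfrac14\,(j+k-1)!^2 .$$
With $l=k+j+1$, this is at least $l!^2/(4l^4)$. Each $l$ arises from at most $l$ pairs $(k,j)$, and Eq. (13) follows. ∎

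## Appendix B: Failure of absolute convergence in third order

Let $f=\varphi$ be a real eigenfunction with eigenvalue $\mu=\tau(1-\tau)>\frac14$ and $\|\varphi\|=1$. Norms in this Appendix are $L^2$ norms. We write $\lambda=\frac14+r^2$ and $z=\frac12+ir$, with $r>0$ when $\lambda>\frac14$.

### 1. A lower bound for triple products

We use the analytic continuation method of Sarnak and of Bernstein and Reznikov [14]. For $|s|<\pi/2$, the function $T_{is}\varphi$ is well defined and smooth by the extension theorem of Section IV A. Continuing Eq. (5) shows that a real eigenfunction $\phi$ with eigenvalue $\lambda$ satisfies
$$\|T_{is}\phi\|^2=\|\phi\|^2\,{}_2F_1(z,1-z;1;\sin^2s).$$
For $k\ge1$, the $k$th Taylor coefficient of this hypergeometric function is
$$\frac\lambda k\prod_{j=1}^{k-1}\Big(1+\frac\lambda{j(j+1)}\Big).$$
It lies between $\lambda/k$ and $\cosh(\pi r)/(\pi k)$.

Put $L=-\ln\cos^2s$. The identity theorem gives $P_\lambda(T_{is}\varphi)^2=T_{is}P_\lambda\varphi^2$, and therefore
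$$(1+\mu L)^2\le\|T_{is}\varphi\|^4\le\|(T_{is}\varphi)^2\|^2\le\|\varphi^2\|^2+\frac L\pi\sum_{\lambda>0}\cosh(\pi r)\,\|P_\lambda\varphi^2\|^2 .$$
Letting $s\to\pi/2$, so that $L\to\infty$, we conclude that
$$\sum_{\lambda>1/4}e^{\pi r}\|P_\lambda\varphi^2\|^2=\infty . \tag{B1}$$

### 2. A divergent subseries

Consider the terms of Eq. (7) that carry the monomial $t_3^2$ and the resonances
$$w_1=\tau+2k,\qquad w_2=z+2l,\qquad w_3=\tau+2k'.$$
They come only from $I=\{1,2\}$ in Eq. (4). Their coefficients are
$$w_3^2(w_3-w_2)(w_2-w_1)w_1\;e_{k'}(\tau)\,\psi^{\tau z}_{2k',2l}\,\frac{(2l)!}{(2z)_{2l}}\,\psi^{z\tau}_{2l,2k}\,e_k(\tau)\;\Theta_\lambda , \tag{B2}$$
where $\Theta_\lambda=\langle\varphi,\Pi^\tau\varphi\Pi^z\varphi\Pi^\tau\varphi\rangle$. For large $r$, the polynomial prefactor is bounded away from zero.

Apply Eq. (25) twice, the second time with $\varphi'=P_\lambda\varphi^2$. Together with Stirling's formula, this gives
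$$\Theta_\lambda=\kappa(\tau,z)\,\kappa(z,\tau)\,c_\tau\,\|P_\lambda\varphi^2\|^2,\qquad|\Theta_\lambda|\asymp r^{1/2}\|P_\lambda\varphi^2\|^2 . \tag{B3}$$

The substitution $p(\tan\vartheta)=\cos^\omega\!\vartheta\;\chi(\vartheta)$ turns Eq. (21) into
$$\chi''+\omega^2\chi=-\frac{\mu\chi}{\cos^2\vartheta}.$$
Let $\chi$ be the even solution with $\chi(0)=1$. With $\vartheta=\vartheta_1+\vartheta_2$, Eq. (22) becomes
$$\psi^{z'z}(\tan\vartheta_1,\tan\vartheta_2)=\cos^{2z'}\!\vartheta_1\,\cos^{2z}\!\vartheta_2\,\cos^{-z-z'}\!\vartheta\;\chi(\vartheta). \tag{B4}$$
In particular, $\psi^{z\tau}(y,x)=\psi^{\tau z}(x,y)$. We abbreviate $\psi^{\tau z}$ to $\psi$.

Fix $x$ with $|x|<\min(e^{-t_1},e^{-t_3})$ and a real $y$ with $y^2e^{t_2}<1$. Let $\Sigma_\lambda$ be the sum over $k,l,k'$ of the moduli of the selected terms. Since $|e_k(\tau)|\asymp(1+k)^{-1/2}$,
$$\begin{aligned}
\Sigma_\lambda&\gtrsim\|P_\lambda\varphi^2\|^2\sum_l\frac{(2l)!\,e^{-2lt_2}}{|(2z)_{2l}|}\Big|\sum_k\psi_{2k,2l}\,x^{2k}\Big|^2\\
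&\gtrsim\|P_\lambda\varphi^2\|^2\,(1-y^2e^{t_2})^{1+2r}\,\big|\psi(x,y)+\psi(x,-y)\big|^2 .
\end{aligned} \tag{B5}$$
The implied constants are independent of large $r$. The second line follows from the Cauchy–Schwarz inequality, the bound $|(2z)_j|\le(1+2r)_j$, and the parity $\psi(-x,-y)=\psi(x,y)$.

We now estimate $\psi$ as $r\to\infty$. For fixed $\vartheta$ with $0<\mathrm{Re}\,\vartheta<\pi/2$, we have
$$\chi(\vartheta)=\cos\omega\vartheta-\frac\mu\omega\int_0^\vartheta\frac{\sin\omega(\vartheta-s)}{\cos^2s}\,\chi(s)\,ds ,$$
where the integral runs along the straight segment and $\omega=\tau-z=-ir+O(1)$. Gronwall's inequality gives $\chi(\vartheta)=\cos\omega\vartheta+O(r^{-1}e^{r\,\mathrm{Re}\,\vartheta})$. For real $\vartheta_2$, Eq. (B4) then implies
$$|\psi|\asymp\exp\big[r\,(\mathrm{Re}\,\vartheta+\arg\cos\vartheta)\big].$$

Given $t_2$, choose $\epsilon>0$ so small that $\epsilon<\pi/8$ and $1-e^{t_2}\tan^2\epsilon\ge e^{-\epsilon}$. Take
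$$y=\tan\epsilon,\qquad x=\tan\big(\tfrac\pi4-\tfrac\epsilon4-iR\big).$$
Then $|x|<1$. As $R\to+\infty$, $\arg\cos\vartheta$ tends to $\mathrm{Re}\,\vartheta$. The growth rates of $\psi(x,\pm y)$ therefore tend to $\frac\pi2-\frac\epsilon2\pm2\epsilon$. For a sufficiently large fixed $R$,
$$|\psi(x,y)+\psi(x,-y)|\gtrsim e^{(\pi/2+\epsilon)r}.$$

For $0<t_1,t_3<-\ln|x|$, Eq. (B5) now gives $\Sigma_\lambda\gtrsim e^{\pi r}\|P_\lambda\varphi^2\|^2$ for all large $r$. The sum over $\lambda$ diverges by Eq. (B1), which proves part (iii). ∎
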